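\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\strip}[2]{%
\begin{tikzpicture}[baseline=-1.2cm]
\draw (-6,0) -- (6,0) node[pos=0.5,above] {#1} node[pos=0.5,below] {\small #2};
\node at (0,-1.3) {$-d\Delta\psi+c\partial_x\psi=f(\psi)$};
\node at (-4.8,-1.3) {$0\leftarrow\psi$};
\node at (4.8,-1.3) {$\psi\to1$};
\draw (-6,-2.4) -- (6,-2.4) node[pos=0.5,above] {\small $\partial_y\psi=0$};
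\end{tikzpicture}}

\title{Travelling waves with a line of fast diffusion:\\
a short proof by a slowly varying drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dietrich's theorem on the existence and uniqueness of
travelling waves for an ignition equation in a strip coupled to a diffusion
equation on a line. The unknown velocity is replaced by a prescribed decreasing
drift, for which monotone iteration produces a front. Flattening the drift
yields the wave and its velocity. One further application of the maximum
principle gives the Wentzell wave and the whole continuous path from the
one-dimensional wave to the system.
\end{abstract}

\section{Introduction}

Fix $d,D,\mu,L>0$ and let $\Omega_L=\R\times(-L,0)$. We look for a velocity $c$
and profiles $\phi(x)$, $\psi(x,y)$ such that
\begin{equation}\label{main}
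\begin{cases}
-d\Delta\psi+c\partial_x\psi=f(\psi)&\text{in }\Omega_L,\\
d\partial_y\psi=\mu\phi-\psi&\text{on }y=0,\\
\partial_y\psi=0&\text{on }y=-L,\\
-D\phi''+c\phi'=\psi(\cdot,0)-\mu\phi&\text{in }\R,
\end{cases}
\end{equation}
with $\mu\phi,\psi\to0$ as $x\to-\infty$ and $\mu\phi,\psi\to1$ as
$x\to+\infty$, uniformly in $y$.

The functions $\phi(x+ct)$, $\psi(x+ct,y)$ then form a travelling wave of the
model of Berestycki, Roquejoffre and Rossi \cite{BRR}, posed here in a strip.
These authors found that, for a KPP reaction in a half-plane, a line with large
diffusivity $D$ drives propagation at a speed of order $\sqrt D$. Dietrich
\cite{D1} proved existence and uniqueness for \eqref{main} with an ignition
reaction, and went on to show in \cite{D2} that $c$ is also of order $\sqrt D$.
Our purpose is to simplify the proof of \cite{D1}, under the same hypothesis.

\begin{assumption}
The function $f$ is smooth on $[0,1]$, vanishes on $[0,\theta]\cup\{1\}$ and is
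positive on $(\theta,1)$, where $0<\theta<1$, and $f'(1)<0$. We set $f(v)=0$
for $v<0$ and $f(v)=f'(1)(v-1)$ for $v>1$.
\end{assumption}

(Positivity on $(\theta,1)$ is implicit in \cite{D1}, where it serves to bound
$c$ from below and to identify the limit at $+\infty$.)

In \cite{D1}, system \eqref{main} is reached in two stages from Kanel's
one-dimensional wave \cite{Ka}, that is, from the solution of
$-d\psi_0''+c_0\psi_0'=f(\psi_0)$, $\psi_0(-\infty)=0$, $\psi_0(+\infty)=1$. In
the diagram notation of that paper, the stages are the following.
\begin{enumerate}[1)]
\item A Wentzell condition is switched on as $s$ goes from $0$ to $1$:
\begin{equation}\tag{$W_s$}\label{Ws}
\strip{}{$d\partial_y\psi=\frac s\mu(D\partial_{xx}\psi-c\partial_x\psi)$}
\end{equation}
\item The line, whose density is $\phi=\psi(\cdot,0)/\mu$ in the first stage,
is detached from the strip as $\eps$ goes from $0$ to $1$:
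\begin{equation}\tag{$S_\eps$}\label{Se}
\strip{$0\leftarrow\mu\phi\qquad\quad -D\phi''+c\phi'=(\psi-\mu\phi)/\eps
\qquad\quad\mu\phi\to1$}{$d\partial_y\psi=(\mu\phi-\psi)/\eps$}
\end{equation}
\end{enumerate}

Fix any $\alpha\in(0,1)$. The H\"older norms $|\cdot|_{k,\alpha}$ are taken
over the whole strip or line, and $\cC_b^\infty=\bigcap_k\cC^{k,\alpha}$. By a
\emph{branch} we mean a family of solutions with profiles in $\cC_b^\infty$,
whose velocity and profiles depend continuously on the parameter, the latter in
every norm $|\cdot|_{k,\alpha}$. We prove the three theorems of \cite{D1} in the
following form, the third being the main one.

\begin{thm}[The Wentzell problem]\label{t1}
The problems \eqref{Ws}, $0\le s\le1$, have a branch of solutions starting at
$(c_0,\psi_0)$, along which $c>0$, $0<\psi<1$ and $\partial_x\psi>0$. For each
$s$, every classical solution of \eqref{Ws} has this velocity and, up to
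translation in $x$, this profile.
\end{thm}

\begin{thm}[Passage to the system]\label{t2}
The problems \eqref{Se}, $0<\eps\le1$, have a branch of solutions along which
$c>0$, $0<\mu\phi,\psi<1$ and $\phi',\partial_x\psi>0$. As $\eps\to0$ it
converges, in all the above norms, to $(c_w,\psi_w(\cdot,0)/\mu,\psi_w)$, where
$(c_w,\psi_w)$ is the solution of Theorem \ref{t1} for $s=1$.
\end{thm}

\begin{thm}[The full system]\label{t3}
System \eqref{main} has a solution with $c>0$, $\phi,\psi\in\cC_b^\infty$,
$0<\mu\phi,\psi<1$ and $\phi',\partial_x\psi>0$. Every classical solution has
this velocity and, up to a common translation in $x$, these profiles. This
solution is the end point $\eps=1$ of the branch of Theorem \ref{t2}.
\end{thm}

The proof in \cite{D1} follows the branch step by step. It needs Fredholm theory
in weighted spaces, three applications of the implicit function theorem, H\"older
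and Schauder estimates at a Wentzell boundary, and a Fourier analysis of the
singular perturbation at $\eps=0$. The other usual route to waves in a cylinder
\cite{BLL,BN92} truncates the domain, which creates corners, adjusts $c$ to meet
a normalisation, and then bounds $c$ independently of the truncation. Waves for
a degenerate and a free boundary version of \eqref{main} are constructed in
\cite{D2} and \cite{CR} respectively.

We never solve for $c$. We replace it by a given function $b(x)$ that decreases
from a large positive value to a large negative one. Two exponentials then trap
a front, which is found by iterating scalar linear problems. As $b$ is made
flatter, its value at the position of the front tends to the wave velocity.

This device is an elliptic form of an idea of Yagisita \cite{Ya}, developed by
Fang and Zhao \cite{FZ}. They compose a monotone evolution with a small dilation
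of space, take a fixed point, and recentre it at two different levels. A drift
of the same kind occurs in Dafermos' self-similar viscosity method \cite{Da}. The
theorems of \cite{Ya,FZ} require bistability, which fails here since all the
constants in $[0,\theta]$ are equilibria. To identify the limits at infinity we
use instead an exponential barrier and an integral identity, as in
\cite{BLL,D1}. Uniqueness comes, as in \cite{D1}, from the sliding method of
\cite{BN91}, in a shortened form. The only tools taken from the literature are
the classical maximum principles and linear Schauder theory for a single
equation \cite{GT}.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s2} writes \eqref{Ws} and \eqref{Se} as one problem and
proves its a priori properties, including uniqueness.
\item Section \ref{s3} constructs the wave. Existence and uniqueness for
\eqref{main} are then complete.
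\item Section \ref{s4} proves estimates that do not depend on $s$ or $\eps$, and
deduces the Wentzell wave and the branches.
\end{itemize}

\section{First properties}\label{s2}

Throughout the paper,
\[
K=\operatorname{Lip}f,\qquad a=\min(d,D),\qquad A=\max(d,D),\qquad B=A+K.
\]

\begin{defi}
Let $\sigma,\eps\ge0$ and let $b(x)$ be bounded and continuous. A \emph{pair} is
$U=(u,v)$, where $u$ is twice continuously differentiable on $\R$, $v$ is twice
continuously differentiable in $\Omega_L$ and once up to the boundary, and
\begin{equation}\label{bc}
v+\eps d\,\partial_yv=u\ \text{ on }y=0,\qquad \partial_yv=0\ \text{ on }y=-L.
\end{equation}
We set
\[
\cL_bU=\cL_bv=-d\Delta v+b\,\partial_xv,\qquad
\cR_bU=\sigma(-Du''+bu')+d\,\partial_yv(\cdot,0),
\]
and consider the following problem for pairs:
\begin{equation}\tag{$P_b$}\label{P}
\cL_bU=f(v),\qquad \cR_bU=0.
\end{equation}
A \emph{front} is a solution that tends uniformly to $0$ as $x\to-\infty$ and to
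$1$ as $x\to+\infty$. A \emph{wave} $(c,U)$ is a front for a constant drift
$b\equiv c\in\R$.
\end{defi}

With $u=\mu\phi$ and $v=\psi$, the classical solutions of \eqref{Se} are the
waves for $\sigma=1/\mu$. Those of \eqref{Ws} are the waves for $\sigma=s/\mu$
and $\eps=0$. In this form no coefficient blows up as $\eps\to0$.

Inequalities and limits for pairs concern both components, and monotonicity
refers to $x$. A function $p(x)$ is identified with the pair $(p,p)$. We write
$U^t$ for $U$ evaluated at $x+t$, and ``over $I$'' for ``at all points with
$x\in I$''. In this section $\sigma,\eps\ge0$ are arbitrary.

\subsection{Maximum principle, bounds, uniqueness}

\begin{lem}\label{mp}
Let $I$ be an open interval and $Z=(\zeta,z)$ a pair with $\cR_bZ\le0$ on $I$.
\begin{enumerate}[(i)]
\item Suppose that $Z\le m$ over $I$ and that one component reaches $m$ there.
Then $E=\{z=m\}\subset I\times[-L,0]$ is not empty. If also $\cL_bz\le K(m-z)$
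near $E$, then $Z\equiv m$ over $I$.
\item Suppose that $\cL_bz\le0$ wherever $z>0$ over $I$, and that
$\limsup Z\le0$ at both ends of $I$, uniformly in $y$. Then $Z\le0$ over $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\zeta(x)=m$, then $\zeta'(x)=0\ge\zeta''(x)$, so $\cR_bZ\le0$ gives
$\partial_yz(x,0)\le0$. By \eqref{bc}, $z(x,0)=m$. Thus $E$ is not empty.
Conversely, if $z(x,0)=m$, then $\partial_yz(x,0)\ge0$, so $\zeta(x)=m$ by
\eqref{bc}, and therefore $\partial_yz(x,0)=0$. Hence $\partial_yz$ vanishes at
every point of $E$ on either side of the strip. The strong maximum principle and
Hopf's lemma, applied to the non-negative supersolution $m-z$ of $\cL_b+K$, show
that $E$ is open in $I\times[-L,0]$. It is also closed, so $z\equiv m$, and
$\zeta\equiv m$ by \eqref{bc}.

(ii) A positive supremum would be reached, and by (i) $Z$ would be a positive
constant. This contradicts the condition at the ends.
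\end{proof}

\begin{prop}\label{bounds}
Every front satisfies $0<U<1$. A non-decreasing wave in $\cC_b^\infty$ satisfies
$\partial_xU>0$.
\end{prop}

\begin{proof}
Lemma \ref{mp}(ii), applied to $U-1$ and $-U$, gives $0\le U\le1$. Since
$0\le f(v)\le K(1-v)$, part (i) with $m=0$ makes both inequalities strict. For a
smooth non-decreasing wave, the pair $Z=-\partial_xU\le0$ satisfies $\cR_cZ=0$
and $\cL_cz=f'(v)z\le-Kz$. It is not identically zero, so $Z<0$ by (i).
\end{proof}

\begin{prop}\label{uniq}
Let $(c_1,U_1)$ and $(c_2,U_2)$ be waves, at least one of them non-decreasing.
Then $c_1=c_2$ and $U_1=U_2^t$ for some $t$.
\end{prop}

\begin{proof}
We may assume $c_1\ge c_2$. Let $c=c_2$ if $U_1$ is non-decreasing, and $c=c_1$
otherwise. In both cases $Z_t=U_1-U_2^t$ satisfies
\begin{equation}\label{diff}
\cL_cZ_t\le f(v_1)-f(v_2^t),\qquad \cR_cZ_t\le0,\qquad
Z_t\to0\ \text{ as }x\to\pm\infty .
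\end{equation}
Let $m(t)$ be the supremum of $Z_t$ over both components. It is continuous
because $U_2$ is uniformly continuous. The limits of the fronts and the bounds
$0<U_i<1$ give $m(-\infty)=1$ and $m(+\infty)=0$. So for $n\ge2$ there is $t_n$
with $m(t_n)=1/n$. This supremum is reached, and the set
$E_n=\{v_1-v_2^{t_n}=1/n\}$ is not empty by Lemma \ref{mp}(i).

Choose $\delta>0$ such that $f$ is non-increasing on $[0,3\delta]$ and on
$[1-3\delta,1]$, and let $n>1/\delta$. We claim that
$v_1(q_n)\in[2\delta,1-2\delta]$ for some $q_n\in E_n$. If not, near each point
of $E_n$ the values $v_2^{t_n}<v_1$ lie in the same interval of monotonicity of
$f$, so $\cL_cZ_{t_n}\le0$ there. Lemma \ref{mp}(i) then gives
$Z_{t_n}\equiv1/n$, contradicting \eqref{diff}.

Both $v_1(q_n)$ and $v_2^{t_n}(q_n)$ thus lie in $[\delta,1-\delta]$, so $(q_n)$
and $(t_n)$ are bounded. For a limit point $(q,t)$ we have $Z_t\le0$ and
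$v_1(q)=v_2^t(q)$. Since $\cL_cZ_t\le K(v_2^t-v_1)$, Lemma \ref{mp}(i) gives
$Z_t\equiv0$. Subtracting the two equations yields
$(c_1-c_2)\partial_xv_1\equiv0$, so $c_1=c_2$.
\end{proof}

\subsection{An identity for $c$}

\begin{lem}\label{flux}
Let $U\in\cC^{2,\alpha}$ be a non-decreasing solution of \eqref{P} with
$b\equiv c$ and $0\le U\le1$. As $x\to\pm\infty$, $U$ tends uniformly to
constants $\ell_\pm\in[0,\theta]\cup\{1\}$, and
\begin{equation}\label{id}
c\,(L+\sigma)(\ell_+-\ell_-)=\int_{\Omega_L}f(v).
\end{equation}
\end{lem}

\begin{proof}
By monotonicity and Ascoli's theorem, $U^t$ converges in $\cC^2_{loc}$, up to the
boundary, to solutions $(u_\pm,v_\pm(y))$ independent of $x$ as $t\to\pm\infty$.
They satisfy $-dv_\pm''=f(v_\pm)\ge0$ and $v_\pm'(-L)=v_\pm'(0)=0$. So $v_\pm$ is
a constant zero of $f$, and $u_\pm=v_\pm$ by \eqref{bc}. Now integrate
$\cL_cU=f(v)$ in $y$ and add $\cR_cU=0$:
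\[
\frac{\mathrm d}{\mathrm dx}\left[\int_{-L}^0(cv-d\,\partial_xv)\,\mathrm dy
+\sigma(cu-Du')\right]=\int_{-L}^0f(v)\,\mathrm dy .
\]
Since $\partial_xU\to0$ at $\pm\infty$, integration in $x$ gives \eqref{id}.
\end{proof}

\section{From a variable drift to a wave}\label{s3}

\subsection{Fronts for a decreasing drift}

Let $\eps,\lambda>0$ and $b\in\cC_b^\infty(\R)$. We use the two scalar problems
\begin{gather}
-Dz''+bz'+\lambda z=h\ \text{ in }\R,\label{ode}\\
\cL_bz+\lambda z=h\ \text{ in }\Omega_L,\qquad
z+\eps d\,\partial_yz=g\ \text{ on }y=0,\qquad
\partial_yz=0\ \text{ on }y=-L.\label{robin}
\end{gather}
They have the following standard properties, where $g$ is to be ignored for
\eqref{ode}.
\begin{itemize}
\item[(L1)] Let $z$ be a bounded classical solution over an interval $I$, with
$h,g\ge0$. If $z\ge0$ at the finite ends of $I$, then $z\ge0$ over $I$.
\item[(L2)] For $h\in\cC^{k,\alpha}$ and $g\in\cC^{k+1,\alpha}$, $k\ge0$, there
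is a unique bounded solution. It belongs to $\cC^{k+2,\alpha}$, and
$|z|_{2,\alpha}\le C(|h|_{0,\alpha}+|g|_{1,\alpha})$, where $C$ depends on $b$
only through a bound on $|b|_\infty+|b'|_\infty$.
\end{itemize}
Property (L1) is the maximum principle for $z+\eta\cosh(\gamma x)$, with $\gamma$
small and $\eta\downarrow0$. Property (L2) is Schauder theory
\cite[Section 6.7]{GT}. To pass from bounded domains to the strip, exhaust it by
smooth domains with the boundary condition
$\eps d\,\partial_\nu z+(1+y/L)(z-g)=0$; the bound
$|z|\le\max(|h|_\infty/\lambda,|g|_\infty)$ and the local estimates do not depend
on the domain.

\begin{lem}\label{mono}
Suppose that $b$ is non-increasing and $|b'|_\infty<\lambda$. If the data $h,g$
in (L2) are non-decreasing, so is $z$.
\end{lem}

\begin{proof}
Let $m=\max(0,-\inf\partial_xz)$ and $t>0$. The difference $z^t-z$ solves the
same problem with boundary datum $g^t-g\ge0$ and right-hand side
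\[
h^t-h+(b-b^t)\,\partial_xz^t\ge-t|b'|_\infty m .
\]
By (L1), $z^t-z+t|b'|_\infty m/\lambda\ge0$. Dividing by $t$ and letting $t\to0$
gives $m\le m|b'|_\infty/\lambda$, so $m=0$.
\end{proof}

Fix a smooth non-increasing function $\chi$ equal to $B$ on $(-\infty,-1]$ and to
$-B$ on $[1,+\infty)$.

\begin{prop}\label{pinned}
Let $\sigma,\eps>0$. For all large $N$, problem \eqref{P} with $b(x)=\chi(x/N)$
has a non-decreasing front $U\in\cC_b^\infty$, and $|U|_{2,\alpha}$ is bounded
independently of $N$.
\end{prop}

\begin{proof}
Let $\kappa=1/(\sigma\eps)$ and take $N\ge1$ so large that
$|b'|_\infty<\min(K,\kappa)$. Given $v\in\cC^{0,\alpha}$, first let $u$ be the
bounded solution of
\begin{equation}\label{road}
-Du''+bu'+\kappa u=\kappa\,v(\cdot,0).
\end{equation}
Then let $Tv$ solve \eqref{robin} with $\lambda=K$, $h=f(v)+Kv$ and $g=u$. If
$Tv=v$, then $(u,v)$ is a pair and solves \eqref{P}, because under \eqref{bc}
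equation \eqref{road} is the same as $\cR_bU=0$. The function $v\mapsto f(v)+Kv$
is non-decreasing. Hence the maps $v\mapsto u$ and $v\mapsto Tv$ preserve order,
by (L1), and monotonicity in $x$, by Lemma \ref{mono}. They fix the constants $0$
and $1$.

Set $\overline p=e^{x+N}$ and $\underline p=1-e^{N-x}$, and suppose that
\begin{equation}\label{trap}
\max(0,\underline p)\le v\le\min(1,\overline p).
\end{equation}
We show that $u$ and $Tv$, which lie between $0$ and $1$, obey the same bounds.
For $x<-N$ we have $b=B$, so
\[
-D\overline p''+b\overline p'=(B-D)\overline p\ge0,\qquad
\cL_b\overline p=(B-d)\overline p\ge K\overline p\ge f(\overline p).
\]
As $\overline p(-N)=1$, (L1) over $(-\infty,-N)$ gives first $u\le\overline p$
and then $Tv\le\overline p$. For $x>N$ we have $b=-B$, so
\[
-D\underline p''+b\underline p'=(D-B)e^{N-x}\le0,\qquad
\cL_b\underline p=(d-B)e^{N-x}\le0\le f(\underline p).
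\]
As $\underline p(N)=0$, (L1) over $(N,+\infty)$ gives $u\ge\underline p$ and then
$Tv\ge\underline p$.

The iterates $v_j=T^j\max(0,\underline p)$ therefore satisfy \eqref{trap} and are
non-decreasing in $j$ and in $x$, as are the corresponding $u_j$. By (L2),
interpolation and $|v_j|\le1$,
\[
|u_j|_{2,\alpha}+|v_{j+1}|_{2,\alpha}\le C|v_j|_{0,\alpha}
\le\tfrac12|v_j|_{2,\alpha}+C'\qquad(j\ge1),
\]
with $C,C'$ independent of $j$ and $N$. So $(u_j,v_j)$ converges in $\cC^2_{loc}$
to a non-decreasing solution $U$ of \eqref{P} with
$|u|_{2,\alpha},|v|_{2,\alpha}\le2C'$. It is a front by \eqref{trap}, and
repeated use of (L2) gives $U\in\cC_b^\infty$.
\end{proof}

\subsection{Flattening the drift}

We locate a front by means of the continuous function
\[
M_U(x)=\max\Big(u(x),\ \max_{-L\le y\le0}v(x,y)\Big).
\]
In the next statement $\sigma$ and $\eps$ are allowed to vary, for use in Section
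\ref{s4}.

\begin{prop}\label{limit}
Let $(\sigma_n,\eps_n)\to(\sigma,\eps)$ in $[0,\infty)^2$. Let $b_n$ be smooth
non-increasing drifts with $|b_n|\le B$ and $|b_n'|_\infty\to0$. Let $U_n$ be
non-decreasing fronts for $(\sigma_n,\eps_n,b_n)$, bounded in $\cC^{2,\alpha}$,
and choose $x_n$ with $M_{U_n}(x_n)=\theta$. Then, along a subsequence,
\[
b_n(x_n)\to c\in(0,B],\qquad U_n^{x_n}\to U\ \text{ in }\cC^2_{loc},
\]
where $(c,U)$ is a non-decreasing wave for $(\sigma,\eps)$ with $M_U(0)=\theta$.
\end{prop}

\begin{proof}
Choose also $\tilde x_n>x_n$ with $M_{U_n}(\tilde x_n)=(1+\theta)/2$. Along a
subsequence,
\[
\big(b_n(x_n),U_n^{x_n}\big)\to(c,U),\qquad
\big(b_n(\tilde x_n),U_n^{\tilde x_n}\big)\to(\tilde c,\tilde U),
\]
the profiles converging in $\cC^2_{loc}$ up to the boundary. Since
$|b_n'|_\infty\to0$, the limits solve \eqref{P} with the constant drifts $c$ and
$\tilde c$, and Lemma \ref{flux} applies to both. Since $b_n$ is non-increasing,
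$c\ge\tilde c$.

\emph{The velocity is positive.} The limits of $\tilde U$ are zeros of $f$ with
$\tilde\ell_-\le(1+\theta)/2\le\tilde\ell_+$. Hence $\tilde\ell_-\le\theta$ and
$\tilde\ell_+=1$, so $f(\tilde v)\not\equiv0$. By \eqref{id}, $\tilde c>0$, and
thus $c>0$.

\emph{The left limit of $U$ is $0$.} Let $r=c/(2A)$ and $p=\theta e^{r(x-x_n)}$.
For large $n$, over $(-\infty,x_n)$ we have $f(v_n)=0$ and $b_n\ge c/2=Ar$, so
$\cL_{b_n}p\ge0$ and $\cR_{b_n}p\ge0$. Lemma \ref{mp}(ii) gives $U_n\le p$ there.
In the limit, $U\le\theta e^{rx}$ for $x\le0$, so $\ell_-=0$.

\emph{The right limit of $U$ is $1$.} We have $\ell_+\ge M_U(0)=\theta$, so the
left-hand side of \eqref{id} is positive. Hence $v>\theta$ somewhere. Therefore
$\ell_+>\theta$, which forces $\ell_+=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}, except for its last sentence]
Take $\sigma=1/\mu$ and $\eps=1$, and apply Proposition \ref{limit} to the fronts
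of Proposition \ref{pinned} with $N\to\infty$. This gives a non-decreasing wave
in $\cC^{2,\alpha}$ with $c>0$, which lies in $\cC_b^\infty$ by (L2). The strict
inequalities follow from Proposition \ref{bounds}, and uniqueness from
Proposition \ref{uniq}.
\end{proof}

\begin{rmq}
So far the smoothness of $f$ has served only to differentiate the solutions. If
$f$ has the same sign properties but is merely Lipschitz and non-increasing near
$1$, the same proof gives a unique wave, in $\cC^{2,\alpha}$. It is strictly
increasing, by Lemma \ref{mp}(i) applied to $U-U^t$ with $t>0$.
\end{rmq}

\section{The limit $\eps\to0$ and continuation}\label{s4}

\subsection{Estimates independent of $\sigma$ and $\eps$}

The constant in (L2) depends on $\eps$. We avoid this by the classical gradient
estimate through odd reflection \cite[Section 3.4]{GT}. Its barrier depends on
$x$ alone, and so satisfies \eqref{bc} for every $\eps$.

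\begin{lem}\label{grad}
Let $\sigma,\eps\ge0$ and $|b|\le B$. Let $Z$ be a pair with $Z$ and
$\partial_xZ$ bounded, and suppose that $|\cL_bZ|\le H$ and $|\cR_bZ|\le\sigma H$
for a constant $H$. Then
\[
|\partial_xZ|_\infty\le\frac{2B}{a}|Z|_\infty+\frac HB .
\]
\end{lem}

\begin{proof}
Let $G=H+B|\partial_xZ|_\infty$ and $\rho=a/B$. Fix $x_0$ and set
\[
Y(x)=Z(x_0+x)-Z(x_0-x),\qquad
p(x)=\frac{2|Z|_\infty}{\rho}\,x+\frac Ga\,x(\rho-x),
\]
where the variable $y$ is omitted. Condition \eqref{bc} and the drift-free
operators $\cL_0,\cR_0$ are invariant under reflection in $x$. So $Y$ is a pair,
and
\[
|\cL_0Y|\le2G\le\cL_0p,\qquad |\cR_0Y|\le2\sigma G\le\cR_0p .
\]
Moreover $|Y|\le p$ at $x=0$ and at $x=\rho$. Lemma \ref{mp}(ii), applied to
$\pm Y-p$, gives $|Y|\le p$ over $(0,\rho)$. Dividing by $x$ and letting $x\to0$,
\[
2|\partial_xZ(x_0)|\le p'(0)
=\frac{2B}{a}|Z|_\infty+\frac HB+|\partial_xZ|_\infty .
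\]
Taking the supremum concludes the proof.
\end{proof}

\begin{prop}\label{unif}
For every $k$, the fronts of Proposition \ref{pinned} satisfy
$|U|_{k,\alpha}\le C_k$, with $C_k$ independent of $\sigma$, $\eps$ and $N$.
\end{prop}

\begin{proof}
Each derivative of $b$ is bounded independently of $N\ge1$. Differentiating
\eqref{P} $j$ times in $x$ shows that the pair $Z=\partial_x^jU$ satisfies
\[
\cL_bZ=\partial_x^j\big(f(v)\big)-\sum_{i=1}^j\binom jib^{(i)}\partial_x^{j+1-i}v,
\qquad
\cR_bZ=-\sigma\sum_{i=1}^j\binom jib^{(i)}u^{(j+1-i)} .
\]
The right-hand sides involve only $x$-derivatives of $U$ of order at most $j$.
Starting from $|U|\le1$, Lemma \ref{grad} therefore bounds every $\partial_x^jU$
uniformly, by induction on $j$. The equation
\[
d\,\partial_{yy}v=-d\,\partial_{xx}v+b\,\partial_xv-f(v)
\]
then bounds every $\partial_x^j\partial_{yy}v$. Integration from $y=-L$ bounds
every $\partial_x^j\partial_yv$. Differentiating the same equation in $y$ bounds
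the remaining derivatives, by induction on their order in $y$.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}, end of Theorem \ref{t3}}

\emph{Existence.} Let $\sigma,\eps\ge0$. Take the fronts of Proposition
\ref{pinned} for the parameters $(\sigma+1/n,\eps+1/n)$, with $N=N_n\ge n$ large
enough. By Propositions \ref{unif} and \ref{limit} they yield a non-decreasing
wave $(c,U)$ for $(\sigma,\eps)$, with
\[
0<c\le B,\qquad M_U(0)=\theta,\qquad |U|_{k,\alpha}\le C_k\ \text{ for all }k .
\]
By Proposition \ref{bounds}, $0<U<1$ and $\partial_xU>0$. By Proposition
\ref{uniq}, every wave for $(\sigma,\eps)$ has velocity $c$ and is a translate of
$U$. As $M_U$ is strictly increasing, the condition $M_U(0)=\theta$ singles out
one translate.

\emph{Continuity.} Let $(\sigma_n,\eps_n)\to(\sigma,\eps)$ in $[0,\infty)^2$, and
let $(c_n,U_n)$ and $(c,U)$ be the corresponding normalised waves. Proposition
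\ref{limit}, with $b_n\equiv c_n$ and $x_n=0$, applies to every subsequence. By
uniqueness, $c_n\to c$ and $U_n\to U$ locally uniformly. Given $\eta>0$, choose
$X$ such that $U<\eta$ at $x=-X$ and $U>1-\eta$ at $x=X$. The same holds for
$U_n$ when $n$ is large, so $|U_n-U|<\eta$ for $|x|\ge X$ by monotonicity. The
convergence is thus uniform. By interpolation with the bounds $C_k$, it holds in
every $\cC^{k,\alpha}$.

\emph{The branches.} For $\sigma=\eps=0$, uniqueness identifies the wave with
$(c_0,\psi_0)$, translated so that $\psi_0(0)=\theta$. The segment
$(\sigma,\eps)=(s/\mu,0)$, $0\le s\le1$, gives Theorem \ref{t1}. The segment
$\sigma=1/\mu$, $0\le\eps\le1$, gives Theorem \ref{t2} and the last sentence of
Theorem \ref{t3}.\qed

\end{document}
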